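\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\SSS}{\mathbb S}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\upl}{u_{\rm pl}}

\begin{document}

\title{Exceptional planes in the vacant set of\\ Poisson cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Remove from $\R^3$ a Poisson cloud of bi-infinite cylinders of radius $1$ and intensity $u$. Tykesson and Windisch showed that, however small $u$ is, what remains of a fixed plane has only bounded components. They left open whether this can fail for random exceptional planes. We answer this question at every intensity but one. Let $\upl\in(0,\infty)$ be the threshold for box crossings in a fixed plane. For $u>\upl$ no plane is exceptional, while for $u<\upl$ every point of space lies on an exceptional plane. For all but countably many $u<\upl$, the exceptional planes form a set of Hausdorff dimension $3-\alpha(u)$, where $\alpha(u)$ is the planar one-arm exponent. This exponent is less than $1$ and of order $u^3$.
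\end{abstract}

\section{Introduction}\label{s:intro}

A large block is riddled with straight holes in random directions. Can one cut from it a flat slice that still holds together? A slice chosen blindly falls apart, however sparse the holes are. In this article we show that one can do better by inspecting the holes before cutting. We determine when this is possible and how many good slices there are.

\medskip

The holes are the Poisson cylinders of Tykesson and Windisch \cite{TW}. Take a Poisson process of lines in $\R^3$ whose intensity is $u>0$ times the isometry-invariant measure, and remove all points within distance $1$ of a line. What is left is the \emph{vacant set} $\V$. We call a plane $P$ \emph{exceptional} if $\V\cap P$ has an unbounded component. The exceptional planes form a random subset $\E$ of the three-dimensional manifold of affine planes.

By \cite[Proposition 5.6]{TW}, for every $u>0$ a fixed plane is almost surely not exceptional. The first open problem of that paper asks whether $\V$ nevertheless percolates for small $u$, and raises the possibility that $\E$ is non-empty. Hil\'ario, Sidoravicius and Teixeira \cite{HST} proved percolation, by a construction on a non-flat surface inside a slab. Our subject is the question about $\E$.

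Let $\pi_u(r,R)$ be the probability that a fixed plane contains a vacant path joining two concentric circles of radii $r$ and $R$. Set
\begin{align}
\upl&=\sup\Big\{u\ge0:\ \inf_{R\ge1}\pi_u(R,2R)>0\Big\},\label{e:upl}\\
\alpha(u)&=\limsup_{R\to\infty}\frac{-\log\pi_u(1,R)}{\log R}.\label{e:alpha}
\end{align}
The function $\alpha$ is non-decreasing, and we write $\alpha(u\pm)$ for its one-sided limits. Proposition~\ref{p:alpha} shows that $0<\upl<\infty$ and that
\begin{equation}\label{m0}
cu^3\le\alpha(u)\le\min\{c'u^3,\,u/\upl\}\qquad\text{for }u<\upl .
\end{equation}
Our main results, proved in Theorems~\ref{t:high} and~\ref{t:low} and Corollary~\ref{c:main}, are that almost surely
\begin{align}
&\text{for }u>\upl,\qquad \E=\emptyset,\label{m1}\\
&\text{for }u<\upl,\qquad 3-\alpha(u+)\le\dim\E\le3-\alpha(u-),\label{m2}
\end{align}
where $\dim$ is Hausdorff dimension. The two bounds in \eqref{m2} agree for all but countably many $u$. By \eqref{m0}, the dimension exceeds $2$ throughout $(0,\upl)$, so the exceptional planes vanish abruptly at $\upl$.

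We also show that for $u<\upl$, almost surely, every point of $\R^3$ lies on an exceptional plane, and that any given line is almost surely contained in one. In particular $\V$ percolates for $u<\upl$. This gives a new proof that the critical intensity $u_*(3)$ is positive, with an unbounded component that is found inside a plane.

The case $u=\upl$ is not covered. Nor do we settle the two main problems on the model in the whole space, namely sharpness of the phase transition (see \cite{AT}) and the behavior at $u_*$.

\medskip

The closest earlier work is of two kinds. Benjamini and Schramm \cite{BS} found exceptional planes for Poisson balls in $\R^4$, at the single intensity at which a fixed plane is critical. Their result is a relative of the exceptional times of dynamical percolation \cite{HPS,SS}, and we follow these papers in building a random measure on the exceptional set by second moment estimates. Here the phenomenon occupies a whole interval of intensities.

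Teixeira and Ungaretti \cite{TU} studied the section of the cylinders by one fixed plane, which is a Boolean model of heavy-tailed ellipses. They proved box-crossing bounds for small $u$, which already give $\upl>0$. They also asked whether the thresholds for box crossing and for exponential decay agree. For the present ellipses this follows from Lemmas~\ref{l:exp} and~\ref{l:rsw}, which combine a finite-size criterion in the manner of \cite{ATT} with the crossing theorem of \cite{KST}.

\medskip

The upper bounds come from a first moment. Up to distance $R$ there are about $R^2$ distinguishable planes through a point, and each carries a vacant arm with probability about $R^{-\alpha}$. To compare nearby planes we perturb the radius of the cylinders, as is done for another purpose in \cite{AT}.

For the lower bound we must decorrelate two planes that meet at a small angle $\varphi$. The difficulty is that almost every line meets both planes. The two sections are therefore made of the same cylinders, and one cannot gain independence by discarding the shared ones. We use instead that, at distances much larger than $1/\varphi$, a cylinder rarely cuts long ellipses in both planes.

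To make short ellipses harmless, we replace each crossing event by the probability that it survives an extra, independent set of cylinders of random intensity. The extra cylinders are likely to enclose any given short ellipse in a triangle, so its influence is small in every configuration. Thus the mechanism that prevents percolation in a fixed plane is also what decorrelates different planes. The randomness of the extra intensity gives a deterministic bound on the total influence. These two bounds yield a differential inequality for the correlation, and the Harris inequality closes it over all scales at once.

\medskip

Section~\ref{s:notation} fixes notation. Section~\ref{s:prel} treats a fixed plane and proves \eqref{m0}. Section~\ref{s:high} contains the upper bounds, including \eqref{m1}, and Section~\ref{s:low} contains the construction of exceptional planes.

The letters $c,c'$ stand for positive constants that may change between appearances, while $c_1,c_2$ keep their values. Until Section~\ref{s:low}, constants are absolute unless a dependence is displayed.

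\section{Notation}\label{s:notation}

A line $\ell$ is described by a direction $v\in S^2$ and a foot point $y\in v^\perp$. The invariant measure on lines is $\mu=\sigma(dv)\,dy$, where $\sigma$ is the uniform probability measure on $S^2$ and $dy$ is area on $v^\perp$. Under $\PP_u$, the configuration $\omega$ is a Poisson process of intensity $u\mu$. We write $\omega+\ell$ and $\omega+\xi$ for the configurations obtained by adding a line $\ell$ or a configuration $\xi$.

For $\rho>0$, let $\V^\rho$ be the open set of points at distance more than $\rho$ from every line of $\omega$, so that $\V=\V^1$. By dilation,
\begin{equation}\label{e:scaling}
\V^\rho\text{ under }\PP_u\text{ has the law of }\rho\V\text{ under }\PP_{u\rho^2}.
\end{equation}

Let $\SSS$ be the set of unit vectors up to sign, with the angle $\varphi(e,e')\in[0,\pi/2]$ as metric. For $e\in\SSS$ let $H_e=e^\perp$, and let $H$ be the horizontal plane, with normal $e_3$. We write $D(x,r)$ for a closed disc in $H$, $D(r)=D(0,r)$, and $A(r,R)$ for the closed annulus about $0$. A subscript $e$ denotes the same sets in $H_e$. The plane $\{x:x\cdot e=h\}$ has local coordinates $(e,h)$. We set
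\[
\N_x=\{e\in\SSS: x+H_e\in\E\},\qquad \N=\bigcup_{x\in\R^3}\N_x .
\]

The cylinder of radius $\rho$ around a line of direction $v$ meets $H_e$ in an ellipse of width $2\rho$ and diameter $2\rho/|v\cdot e|$. We call it the \emph{ellipse of the line}; by default $\rho=1$ and the plane is $H$. Two elementary facts will be used repeatedly. First,
\begin{equation}\label{e:band}
\sigma\{v:|v\cdot e|\le a\}\le a .
\end{equation}
Second, projecting onto $v^\perp$ shows that
\begin{equation}\label{e:feet}
\parbox{0.8\textwidth}{the lines of direction $v$ passing within distance $2$ of $D_e(r)$ have their foot points in a rectangle of sides $2r+4$ and $2r|v\cdot e|+4$.}
\end{equation}

Events defined by vacant paths are measurable, jointly with the plane, because such paths can be perturbed to rational polygons; see \cite[Lemma 2.3]{TW}. A function is \emph{decreasing} if adding lines cannot increase it. We put
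\[
\Delta_\ell f(\omega)=f(\omega)-f(\omega+\ell),
\]
which is non-negative for decreasing $f$.

We use the Mecke formula, the Harris inequality and the differentiation formula for Poisson processes \cite[Chapters 4, 19, 20]{LP}. The last of these says that if $f$ is bounded and depends only on the lines in a set of finite measure, then
\begin{equation}\label{e:russo}
\frac{d}{du}\EE_u[f]=-\int\EE_u[\Delta_\ell f]\,\mu(d\ell).
\end{equation}
We also use the BK inequality \cite{vdB}: for increasing events depending on a set of lines of finite measure, the probability that they are realized by disjoint sets of lines of $\omega$ is at most the product of their probabilities.

\section{Preliminary results}\label{s:prel}

In this section we work in the fixed plane $H$. By \eqref{e:band} and \eqref{e:feet}, for all $r\ge1$,
\begin{equation}\label{e:long}
\mu\{\ell:\text{the ellipse of $\ell$ meets $D(4r)$ and has diameter}\ge r\}\le c_1 .
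\end{equation}
As in \cite{TW}, we obtain independence by deleting such lines. If $\Lambda$ is a set of lines of finite measure and $B$ is an event, then
\begin{equation}\label{e:delete}
\PP_u[\omega\setminus\Lambda\in B]=\PP_u[B\mid\omega\cap\Lambda=\emptyset]\le e^{u\mu(\Lambda)}\PP_u[B].
\end{equation}

\begin{lemma}\label{l:submult}
For $M\ge8$ and $n\ge1$,
\[
\pi_u(1,M^{n+1})\le\prod_{k=1}^ne^{2c_1u}\,\pi_u(4M^k,M^{k+1}).
\]
\end{lemma}

\begin{proof}
An arm from $D(1)$ to $\partial D(M^{n+1})$ crosses each annulus $A(4M^k,M^{k+1})$. Delete all lines whose ellipse meets two of these annuli. This preserves the crossings and makes them independent. By \eqref{e:long} with $r=M^k$ and $r=M^{k+1}$, the deleted lines that affect the $k$-th annulus have measure at most $2c_1$. Now apply \eqref{e:delete}.
\end{proof}

The next lemma is a quantitative form of the triangle construction in \cite[Proposition 5.6]{TW}.

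\begin{lemma}\label{l:triangle}
There is $c>0$ such that, with $\kappa(u)=(1-e^{-cu})^3/\log10$,
\[
\pi_u(s,R)\le3(s/R)^{\kappa(u)}\qquad\text{for }1\le s<R .
\]
\end{lemma}

\begin{proof}
Let $n_1,n_2,n_3\in H$ be unit vectors at mutual angles $2\pi/3$, and let $n_i^\perp\in H$ be a unit vector orthogonal to $n_i$. For $r\ge1$ put
\[
Q_i(r)=\{x\in H: r\le x\cdot n_i\le2r,\ |x\cdot n_i^\perp|\le5r\}.
\]
Let $\Lambda_i(r)$ be the set of lines containing a segment that stays within distance $1$ of $H$ and whose projection to $H$ joins the short sides of $Q_i(r)$. The cylinder of such a line covers the projected segment.

The set $\Lambda_i(r)$ contains all lines through the vertical rectangle
\[
\{tn_i+he_3: 1.4r\le t\le1.6r,\ |h|\le1/2\}
\]
whose slopes relative to $n_i^\perp$ are at most $1/20$ horizontally and $1/(10r)$ vertically. Hence $\mu(\Lambda_i(r))\ge c$.

A path from $D(r/2)$ to $\partial D(5r)$ leaves the triangle $\{x\cdot n_i\le2r\text{ for all }i\}$, and in doing so it crosses some $Q_i(r)$ the short way. It is therefore blocked if $\omega$ has a line in each of the three sets $\Lambda_i(r)$. These sets are disjoint for $i=1,2,3$ and $r=2s\cdot10^j$, $j\ge0$, and $\lfloor\log_{10}(R/s)\rfloor$ of these radii satisfy $5r\le R$. The lemma follows by independence.
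\end{proof}

The following two lemmas describe the two sides of $\upl$.

\begin{lemma}\label{l:exp}
If $u>\upl$, then $\pi_u(1,r)$ decays exponentially in $r$. In particular $\alpha(u)=\infty$.
\end{lemma}

\begin{proof}
Fix $R\ge1$ and delete all lines whose ellipse has diameter at least $R$. Call $x\in R\mathbb Z^2$ open if the enlarged vacant set joins $D(x,R)$ to $\partial D(x,2R)$. By \eqref{e:long} and \eqref{e:delete}, this has probability at most $e^{c_1u}\pi_u(R,2R)$, which can be made arbitrarily small by the choice of $R$. Sites at mutual distances above $5R$ have independent states. A vacant path of diameter $r>4R$ passes along a $*$-connected path of at least $cr/R$ open sites. The usual count of such paths gives exponential decay.
\end{proof}

Let $J(R)$ be the event that $\V\cap H$ contains a circuit around $0$ in $A(R/2,R)$, a circuit around $0$ in $A(4R,8R)$, and a path crossing $A(R/2,8R)$.

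\begin{lemma}\label{l:rsw}
Let $u<\upl$ and $b>1$. For all $R\ge1$, a given $bR\times R$ rectangle in $H$ has a vacant crossing in the long direction with probability at least $c(u,b)$. Consequently
\[
\PP_u[J(R)]\ge c_2(u)>0\qquad\text{and}\qquad\pi_u(R,bR)\ge c(u,b).
\]
\end{lemma}

\begin{proof}
We may assume $b\ge8$. Choose $\rho>1$ with $u\rho^2<\upl$. By \eqref{e:scaling}, the set $\V^\rho$ crosses $A(R,2R)$ with probability at least $c(u)$ for all $R\ge\rho$. Such a path crosses one of four rectangles of size $(\sqrt2-1)R\times2\sqrt2R$ in the short direction.

Put $\varepsilon=(\rho-1)/2$ and call an edge of $\varepsilon\mathbb Z^2\subset H$ open if it lies in $\V$. Every lattice square visited by a path in $\V^\rho$ has four open edges. So for large $n$, a lattice rectangle of $2n\times2bn$ steps has an open crossing in the short direction with probability at least $c(u)/4$.

The edge process is positively associated and invariant under the symmetries of the lattice. For every such process, \cite[Theorem 1]{KST} bounds the probability of crossing this rectangle in the long direction from below by $\psi_b(p)$. Here $p$ is the probability of crossing it in the short direction, and $\psi_b$ is an increasing homeomorphism of $[0,1]$ depending only on $b$. Since $b$ is arbitrary, this proves the first claim for large $R$. For bounded $R$, the whole rectangle is vacant with probability bounded below. The remaining claims follow by intersecting finitely many crossings and using the Harris inequality.
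\end{proof}

\begin{proposition}\label{p:alpha}
We have $0<\upl<\infty$, and \eqref{m0} holds.
\end{proposition}

\begin{proof}
\emph{Step 1: $\alpha(u)\le u/\upl$ for $u<\upl$.} Let $w<\upl$. A crossing of $A(R,2R)$ starts within distance $1$ of one of at most $cR$ fixed points of $\partial D(R)$, and travels to distance $R$ from that point. Hence $\pi_w(1,R)\ge c(w)/R$, and $\alpha(w)\le1$.

Next we claim that $\pi_{tu}(1,R)\le\pi_u(1,R)^t$ for $t\ge1$. The argument is that of \cite[Theorem 2.38]{Gr}. The arm event is an increasing limit of events of the form ``one of finitely many given polygons is vacant''. Each of these is an increasing function of the independent indicators that finitely many disjoint sets contain no line of $\omega$. Replacing $u$ by $tu$ raises the mean of each indicator to the power $t$. The claim follows by induction on the number of indicators, from the convexity inequality
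\[
p^tx^t+(1-p^t)y^t\le(px+(1-p)y)^t,\qquad x\ge y\ge0,\ 0\le p\le1 .
\]
Thus $\alpha(u)\le(u/w)\alpha(w)\le u/w$ for $u<w<\upl$.

Lemma~\ref{l:triangle} gives $\alpha(u)\ge\kappa(u)>0$. Together with Step 1, this shows that $\upl<\infty$ and proves the lower bound in \eqref{m0}. It remains to show that $\alpha(u)\le cu^3$ for small $u$. By Lemma~\ref{l:exp}, this also gives $\upl>0$.

\smallskip
\emph{Step 2: covered paths.} We use the recursion of \cite{Go}. Let $q(t)$ be the probability that the ellipses cover a path crossing $A(t,2t)$. Then $q(t)\le cu$ for $1\le t\le10$, and
\[
q(10t)\le c\,q(t)^2+cu\qquad\text{for }t\ge1 .
\]
Indeed, by \eqref{e:long}, outside an event of probability $cu$ all ellipses meeting $D(20t)$ have diameter less than $t$. A covered crossing of $A(10t,20t)$ then contains crossings of two translates of $A(t,2t)$, centered on $\partial D(12t)$ and $\partial D(18t)$, by such ellipses. These two events are independent, and boundedly many pairs of centers suffice. Hence $\sup_{t\ge1}q(t)\le cu$ when $u$ is small, which we now assume.

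For $t>1$, let $Y(x,t)$ be the event that a covered path of diameter at least $t/2$ meets $D(x,t)$. For $t\le1$, let it be the event that some ellipse meets $D(x,1)$. Covering $D(x,t)$ by discs of radius $t/8$ when $t\ge8$, we get
\begin{equation}\label{e:Y}
\PP_u[Y(x,t)]\le cu\qquad\text{for all }t>0 .
\end{equation}

\smallskip
\emph{Step 3: rings.} A \emph{ring} is a closed polygon in $H\setminus\{0\}$, with non-zero winding number around $0$, whose sides lie in the ellipses of distinct lines of $\omega$. A ring has at least three sides.

Suppose that $0$ is vacant and is not joined to $\partial D(r)$. Then $D(r)$ contains a ring. Indeed, finitely many compact convex sets, the ellipses intersected with $D(r)$, separate $0$ from infinity. So some closed polygon winds around $0$ and has each side in one of these sets. Choose one with fewest sides. If two of its sides lay in the same set, chords within that set would produce a polygon with fewer sides and non-zero winding number.

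For $R=2^k\ge2$, let $O_k$ be the event that there is a ring $\Gamma$ of diameter in $(R/2,R]$. Such a ring lies in $D(R)$. We claim that
\begin{equation}\label{e:ring}
\PP_u[O_k]\le cu^3 .
\end{equation}
By \eqref{e:Y} and the BK inequality, it has probability at most $cu^3$ that $\Gamma$ contains three arcs of diameter at least $R/100$ made of disjoint sets of sides. Suppose that it does not.

Call a side long if its length is at least $R/100$. There are at most two long sides. Every arc of short sides has diameter below $R/20$, since otherwise it could be cut greedily into three arcs of the excluded kind. As $\Gamma$ has diameter above $R/2$, it consists of exactly two long sides $S,S'$ and two such arcs, at least one of which contains a side.

Let $t\in\{1,2,4,\dots,R\}$ be minimal such that both arcs have diameter at most $t$. The ring lies within distance $\min\{t,R/20\}$ of $S$, and so does the point $0$, which is in its convex hull. The same holds for $S'$. In particular both sides have length at least $2R/5$. Thus the ellipses of the corresponding lines $\ell,\ell'$ meet $D(t)$ and have diameter at least $2R/5$. By \eqref{e:band} and \eqref{e:feet}, the lines with these properties have measure at most $ct/R$.

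The part of the ellipse of $\ell$ in $D(R)$ is covered by at most $cR/t$ discs $D(x,t)$. For one of them, $Y(x,t)$ occurs without the use of $\ell$ and $\ell'$. By the Mecke formula and \eqref{e:Y}, all this has probability at most
\[
c\Big(\frac{ut}{R}\Big)^2\,\frac Rt\,u=cu^3\,\frac tR .
\]
Summing over $t$ proves \eqref{e:ring}.

Finally, if $D(1)$ is vacant and none of $O_1,\dots,O_{n+1}$ occurs, then $0$ is joined to $\partial D(2^n)$. By the Harris inequality, $\pi_u(1,2^n)\ge c'(1-cu^3)^{n+1}$. Therefore $\alpha(u)\le cu^3$.
\end{proof}

\section{Absence of exceptional planes for high intensities}\label{s:high}

We prove \eqref{m1} together with the upper bound on the dimension, which holds at every intensity.

\begin{theorem}\label{t:high}
Let $u>0$, and let $K\subseteq\SSS$ have upper Minkowski dimension $d_K$. If $d_K\ge\alpha(u-)$, then almost surely
\[
\dim(\N\cap K)\le d_K-\alpha(u-).
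\]
If $d_K<\alpha(u-)$, then $\N\cap K=\emptyset$ almost surely. In particular, $\E=\emptyset$ almost surely when $u>\upl$.
\end{theorem}

\begin{proof}
Fix $w<u$, $\beta<\alpha(w)$ and $d'>d_K$. Put $\rho=\sqrt{w/u}$ and $\tau=(1-\rho)/2$. For $x\in\R^3$, let $N^x$ be the set of $e\in K$ such that some plane with normal $e$ has an unbounded vacant component containing a point within distance $\tau$ of $x$. Countably many of the sets $N^x$ cover $\N\cap K$.

For large $R$, cover $K$ by at most $R^{d'}$ caps of radius $\tau/R$, with centers $f_i$. Suppose that the $i$-th cap meets $N^x$. Take a vacant path in the corresponding plane, starting within distance $\tau$ of $x$ and stopped at distance $R$ from its starting point. Translate it so that it starts at $x$, and then rotate it about $x$ into $x+H_{f_i}$. No point moves by more than $2\tau$, so the new path lies in $\V^\rho$. By \eqref{e:scaling}, such a path exists with probability at most $\pi_w(1,R)$.

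Let $X_R$ be the number of indices $i$ for which such a path exists. By \eqref{e:alpha}, there is a sequence $R\to\infty$ along which $\EE_u[X_R]\le R^{d'-\beta}$. By Fatou's lemma, almost surely
\[
\liminf_{R\to\infty}X_RR^{-s}=0\qquad\text{for }s>d'-\beta .
\]
If $d'\ge\beta$, this gives $\dim N^x\le d'-\beta$. If $d'<\beta$, take $s=0$ to see that $N^x$ is empty. Now let $d'\downarrow d_K$, $\beta\uparrow\alpha(w)$ and $w\uparrow u$. The last assertion is the case $K=\SSS$, since $\alpha(u-)=\infty$ for $u>\upl$ by Lemma~\ref{l:exp}.
\end{proof}

\section{Exceptional planes for low intensities}\label{s:low}

We now show that every sufficiently large set of directions contains normals of exceptional planes.

\begin{theorem}\label{t:low}
Let $u<\upl$, let $K\subseteq\SSS$ be compact, and let
\[
0<s<\dim K-\alpha(u+).
\]
There is $\tau>0$ such that the following holds almost surely. For every $x\in\R^3$ there is a compact set $N\subseteq K$ with $\dim N\ge s$ such that all the planes $y+H_e$ with $e\in N$ and $|y-x|\le\tau$ are exceptional.
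\end{theorem}

The main step is the second moment bound of Proposition~\ref{p:second}, which rests on Lemmas~\ref{l:infl} and~\ref{l:overlap}.

We first fix parameters. Choose $w\in(u,\upl)$, $\beta>\alpha(w)$ and $\eta\in(0,1/10)$ such that
\begin{equation}\label{e:gamma}
\gamma=\frac{\beta}{1-7\eta}\qquad\text{satisfies}\qquad s+\gamma<\dim K .
\end{equation}
Then choose $\rho\in(1,2)$ and $\delta>0$ with $(u+2\delta)\rho^2=w$. Finally, take $M\ge8$ so large that
\begin{equation}\label{e:M}
c_2(w)\,e^{-2c_1w}\ge M^{-(\beta-\alpha(w))/2},
\end{equation}
and set $R_k=\rho M^k$ for $k\ge1$. From now on constants may depend on these parameters, but never on directions, scales or configurations. All ellipses are now those of cylinders of radius $\rho$.

Let $G_k^e$ be the event that $\V^\rho\cap H_e$ contains circuits around $0$ in $A_e(R_k/2,R_k)$ and in $A_e(4R_k,8R_k)$, and paths crossing $A_e(R_k/2,8R_k)$ and $A_e(4R_k,R_{k+1})$. Each of these four curves has diameter at least $R_k$ and lies in $D_e(R_{k+1})$. The curves for consecutive values of $k$ intersect, so
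\begin{equation}\label{e:glue}
\text{on }\bigcap_{k=m}^nG_k^e,\text{ the set }\V^\rho\cap H_e\text{ joins }D_e(R_m)\text{ to }\partial D_e(R_{n+1}).
\end{equation}

We smooth these events by an auxiliary configuration $\xi$ of random intensity:
\begin{equation}\label{e:g}
g_k^e(\omega)=\frac1\delta\int_\delta^{2\delta}\PP_t\big[\xi:\ \omega+\xi\in G_k^e\big]\,dt .
\end{equation}
The function $g_k^e$ is decreasing, takes values in $[0,1]$, and vanishes outside $G_k^e$. Its mean $p_k=\EE_u[g_k^e]$ does not depend on $e$. By \eqref{e:scaling}, the Harris inequality and Lemma~\ref{l:rsw},
\[
p_k\ge\PP_{u+2\delta}[G_k^e]\ge c_2(w)\,\pi_w(4M^k,M^{k+1}).
\]
Lemmas~\ref{l:rsw} and~\ref{l:submult}, together with \eqref{e:alpha} and \eqref{e:M}, now give
\begin{equation}\label{e:pk}
p_*:=\inf_kp_k>0,\qquad\qquad\prod_{k=1}^np_k\ge cR_n^{-\beta}.
\end{equation}

The point of the smoothing is that the following bounds hold in every configuration. Write $\kappa=\kappa(\delta)\in(0,1)$ for the exponent of Lemma~\ref{l:triangle}.

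\begin{lemma}\label{l:infl}
For every $\omega$, $e$ and $k$,
\begin{equation}\label{e:total}
\int\Delta_\ell g_k^e(\omega)\,\mu(d\ell)\le\frac1\delta .
\end{equation}
If the ellipse of $\ell$ in $H_e$ has diameter at most $r$, where $r\ge1$, then
\begin{equation}\label{e:single}
\Delta_\ell g_k^e(\omega)\le c\,(r/R_k)^\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Let $h(t)=\PP_t[\xi:\omega+\xi\in G_k^e]$. By \eqref{e:russo}, the integral in \eqref{e:total} equals $(h(\delta)-h(2\delta))/\delta$.

For \eqref{e:single} we may assume $r<R_k/2$. Suppose that $G_k^e$ holds for $\omega+\xi$ but fails for $\omega+\xi+\ell$. Then the ellipse of $\ell$ meets one of the four curves realizing $G_k^e$. This curve avoids the cylinders of $\xi$. It comes within distance $r$ of the center of the ellipse, and it reaches distance $R_k/2$ from that center. Since $\xi$ has intensity at least $\delta$, such a curve exists with probability at most $\pi_\delta(r,R_k/2)$. Apply Lemma~\ref{l:triangle}.
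\end{proof}

Next we show that few lines are influential in two different planes.

\begin{lemma}\label{l:overlap}
Let $e,e'\in\SSS$ make an angle $\varphi$, let $k,j\ge1$, and put $L=\max\{R_k,R_j\}$. If $\varphi\ge L^{-1+7\eta}$, then for all configurations $\omega,\omega'$,
\begin{equation}\label{e:overlap}
\int\Delta_\ell g_k^e(\omega)\,\Delta_\ell g_j^{e'}(\omega')\,\mu(d\ell)\le cL^{-\eta\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may assume $R_j=L$. Let $v$ be the direction of $\ell$.

If $|v\cdot e'|\ge L^{-1+\eta}$, the ellipse of $\ell$ in $H_{e'}$ has diameter at most $4L^{1-\eta}$. Bounding the second factor by \eqref{e:single} and integrating the first by \eqref{e:total}, we see that these lines contribute at most $cL^{-\eta\kappa}$. It remains to treat the lines with
\begin{equation}\label{e:flat}
|v\cdot e'|<L^{-1+\eta}.
\end{equation}

The integrand is at most $1$, and it vanishes unless $\ell$ passes within distance $2$ of both $D_{e'}(ML)$ and $D_e(MR_k)$. For $v$ satisfying \eqref{e:flat}, the first condition confines the foot point to a strip of width $cL^\eta$, by \eqref{e:feet}. The second confines it to a disc of radius $cR_k$. Hence
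\begin{equation}\label{e:area}
\text{the relevant foot points have area at most }cL^\eta R_k .
\end{equation}
If $R_k\le L^{1-3\eta}$, then by \eqref{e:band} and \eqref{e:area} the remaining lines have measure at most $cL^{-1+2\eta}R_k\le cL^{-\eta}$, and we are done.

Suppose now that $R_k>L^{1-3\eta}$. If $|v\cdot e|\ge L^{-1+4\eta}$, the ellipse of $\ell$ in $H_e$ has diameter at most $4L^{1-4\eta}\le4L^{-\eta}R_k$. By Lemma~\ref{l:infl}, with the roles of the two factors exchanged, these lines contribute at most $cL^{-\eta\kappa}$.

We are left with the lines satisfying \eqref{e:flat} and $|v\cdot e|<L^{-1+4\eta}$. Write $e=\cos\varphi\,e'+\sin\varphi\,f$, with a unit vector $f\perp e'$. Then $|v\cdot f|\le cL^{-1+4\eta}/\varphi$. So $v$ lies in two orthogonal bands, whose intersection has $\sigma$-measure at most $cL^{-2+5\eta}/\varphi$. By \eqref{e:area}, these lines have measure at most $cL^{-1+6\eta}/\varphi\le cL^{-\eta}$.
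\end{proof}

For $1\le m\le n$ define
\[
F_{m,n}^e=\prod_{k=m}^ng_k^e,\qquad a_{m,n}=\EE_u[F_{m,n}^e],\qquad Z_{m,n}^e=\frac{F_{m,n}^e}{a_{m,n}} .
\]
For $m>n$ we set $F_{m,n}^e=a_{m,n}=1$.

\begin{proposition}\label{p:second}
There is a sequence $\varepsilon_m\downarrow0$ such that, for all $1\le m\le n$ and all $e,e'\in\SSS$ at an angle $\varphi>0$,
\begin{equation}\label{e:second}
\EE_u\big[Z_{m,n}^eZ_{m,n}^{e'}\big]\le\exp(\varepsilon_m)\Big(1+c\,\varphi^{-\gamma}\,\mathbf 1\{\varphi<R_m^{-1+7\eta}\}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $m'$ be the least integer $m'\ge m$ with $\varphi\ge R_{m'}^{-1+7\eta}$. Put $F=F^e_{m,n}$ and $F'=F^{e'}_{m',n}$. We first prove that
\begin{equation}\label{e:decor}
\EE_u[FF']\le\exp(\varepsilon_m)\,a_{m,n}\,a_{m',n}.
\end{equation}
This is trivial if $m'>n$, so assume $m'\le n$.

For $t\in[0,1]$, let $\zeta,\zeta_1,\zeta_2$ be independent Poisson processes of intensities $tu\mu$, $(1-t)u\mu$ and $(1-t)u\mu$. Set $\omega=\zeta+\zeta_1$, $\omega'=\zeta+\zeta_2$ and
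\[
\Phi(t)=\EE[F(\omega)F'(\omega')].
\]
Then $\Phi(0)=a_{m,n}a_{m',n}$ and $\Phi(1)=\EE_u[FF']$. Applying \eqref{e:russo} to each of the three processes and adding the results gives the usual interpolation identity
\begin{equation}\label{e:interp}
\Phi'(t)=u\int\EE\big[\Delta_\ell F(\omega)\,\Delta_\ell F'(\omega')\big]\,\mu(d\ell).
\end{equation}

Since all factors are decreasing and non-negative, telescoping gives
\[
0\le\Delta_\ell F\le\sum_{k=m}^n\Delta_\ell g_k^e\prod_{i\ne k}g_i^e ,
\]
and likewise for $F'$. Here and below, products run over the indices occurring in $F$ or in $F'$, respectively. Lemma~\ref{l:overlap} applies to every pair $(k,j)$ with $j\ge m'$. Its bound is deterministic, so \eqref{e:interp} yields
\[
\Phi'(t)\le c\sum_{k=m}^n\sum_{j=m'}^nR_{\max\{k,j\}}^{-\eta\kappa}\;
\EE\Big[\prod_{i\ne k}g_i^e(\omega)\prod_{i\ne j}g_i^{e'}(\omega')\Big].
\]

Every factor is a decreasing function of $(\zeta,\zeta_1,\zeta_2)$. The Harris inequality therefore lets us restore the two missing factors: the last expectation is at most $\Phi(t)/(p_kp_j)$. Using \eqref{e:pk}, we arrive at
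\[
\Phi'(t)\le\varepsilon_m\Phi(t),\qquad\text{where }\ \varepsilon_m=\frac{c}{p_*^2}\sum_{i\ge m}iR_i^{-\eta\kappa}.
\]
Integration over $[0,1]$ proves \eqref{e:decor}.

Now $F^{e'}_{m,n}\le F'$, and by the Harris inequality $a_{m,n}\ge a_{m',n}\prod_{k=m}^{m'-1}p_k$. Hence \eqref{e:decor} implies
\[
\EE_u\big[Z_{m,n}^eZ_{m,n}^{e'}\big]\le\exp(\varepsilon_m)\prod_{k=m}^{m'-1}p_k^{-1}.
\]
If $\varphi\ge R_m^{-1+7\eta}$, then $m'=m$ and the product is empty. Otherwise $R_{m'-1}^{1-7\eta}<1/\varphi$, and by \eqref{e:pk} the product is at most $cR_{m'-1}^\beta\le c\varphi^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:low}.]
For a measure $\nu$ on $\SSS$, write
\[
I_b(\nu)=\iint\varphi(e,e')^{-b}\,\nu(de)\,\nu(de').
\]
A compact set carries a non-zero measure with $I_b<\infty$ if its dimension exceeds $b$, and only if its dimension is at least $b$ \cite[Theorem 4.13]{Fa}. By \eqref{e:gamma}, we can therefore choose a probability measure $\lambda$ on $K$ with $I_{s+\gamma}(\lambda)<\infty$. Define the random measures
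\[
\nu_{m,n}(de)=Z_{m,n}^e\,\lambda(de).
\]
Their total mass has mean $1$. By Proposition~\ref{p:second} and dominated convergence,
\[
v_m:=\sup_n\operatorname{Var}\big(\nu_{m,n}(K)\big)\xrightarrow[m\to\infty]{}0,
\qquad
B:=\sup_{m,n}\EE_u[I_s(\nu_{m,n})]<\infty .
\]
Thus, for any $T>0$, the event
\begin{equation}\label{e:good}
\tfrac12\le\nu_{m,n}(K)\le\tfrac32\quad\text{and}\quad I_s(\nu_{m,n})\le T
\end{equation}
has probability at least $1-4v_m-B/T$. With at least the same probability, it occurs for infinitely many $n$. Letting $m$ and $T$ grow, we conclude that almost surely there are $m$ and $T$ such that \eqref{e:good} holds for infinitely many $n$.

Fix such $m$ and $T$, and let $\nu$ be a weak limit of $\nu_{m,n}$ along a subsequence of these $n$. Then $\nu(K)\ge1/2$, and $I_s(\nu)\le T$ by lower semicontinuity. Let $N_n$ be the closure of
\[
\{e\in K:\ \omega\in G_k^e\text{ for all }m\le k\le n\}.
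\]
These compact sets decrease in $n$, and $N_n$ supports $\nu_{m,n}$. So $N=\bigcap_nN_n$ supports $\nu$, and $\dim N\ge s$.

Put $\tau=(\rho-1)/4$, and let $e\in N$ and $|y|\le2\tau$. We check that $y+H_e$ is exceptional. For each $n$, by \eqref{e:glue} there is a direction $f$ within angle $\tau/R_{n+1}$ of $e$ such that $\V^\rho\cap H_f$ contains a path in $D_f(R_{n+1})$ from $D_f(R_m)$ to $\partial D_f(R_{n+1})$. Rotate this path into $H_e$ and translate it by $y$. No point moves by more than $3\tau$, so the new path lies in $\V^{1+\tau}\cap(y+H_e)$.

The starting points of these paths form a bounded sequence. Infinitely many of them are therefore within distance $\tau$ of one another, and so belong to a single component of $\V\cap(y+H_e)$. This component is unbounded.

By translation invariance, the same conclusion holds almost surely around every point of $\tau\mathbb Z^3$. Each $x\in\R^3$ is within distance $\tau$ of such a point, which completes the proof.
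\end{proof}

\begin{corollary}\label{c:main}
Let $u<\upl$. Almost surely, \eqref{m2} holds, and for all $x\in\R^3$ and all non-empty open sets $U\subseteq\SSS$,
\begin{equation}\label{e:normals}
1<2-\alpha(u+)\le\dim(\N_x\cap U)\le\dim\N\le2-\alpha(u-)<2 .
\end{equation}
Any given line is almost surely contained in an exceptional plane.
\end{corollary}

\begin{proof}
By \eqref{m0}, we have $0<\alpha(u-)\le\alpha(u+)<1$. For \eqref{e:normals}, apply Theorem~\ref{t:high} to $\SSS$, and apply Theorem~\ref{t:low} to countably many closed caps and values of $s$.

In the coordinates $(e,h)$, the set $\E$ is contained in $\N\times\R$. By Theorem~\ref{t:low} with $x=0$ and $K=\SSS$, it contains $N\times[-\tau,\tau]$, where $\dim N$ can be taken arbitrarily close to $2-\alpha(u+)$ or larger. Taking the product with an interval increases Hausdorff dimension by exactly $1$ \cite[Chapter 7]{Fa}, so \eqref{m2} follows.

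For the last assertion, apply Theorem~\ref{t:low} with $x$ on the given line and $K$ the circle of directions orthogonal to it. This is possible because $\dim K=1>\alpha(u+)$.
\end{proof}

\begin{remark}\label{r:problems}
Several questions remain.
\begin{enumerate}
\item Are there exceptional planes at $u=\upl$? Our construction needs room to increase both the intensity and the radius.
\item Is $\alpha$ continuous on $(0,\upl)$? This would give $\dim\E=3-\alpha(u)$ for every $u<\upl$.
\item Does $\alpha(u)/u^3$ converge as $u\to0$?
\item We have shown that $\upl\le u_*(3)$. Is the inequality strict, so that at some intensities $\V$ percolates in space but in no plane?
\end{enumerate}
\end{remark}

\end{document}
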